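\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\gs}{\mathcal G}
\newcommand{\comp}{\subset\subset}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{thr}{\hspace*{-3mm} \bf}[section]
\newcommand{\bd}{\begin{thr} {\bf Definition. }}
\newcommand{\bthm}{\begin{thr} {\bf Theorem. }}
\newcommand{\bc}{\begin{thr} {\bf Corollary. }}
\newcommand{\blem}{\begin{thr} {\bf Lemma. }}
\newcommand{\bexs}{\begin{thr} {\bf Examples. }\rm}
\newcommand{\brem}{\begin{thr} {\bf Remark. }\rm}
\newcommand{\et}{\end{thr}}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\ep}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{Necessary and sufficient conditions for generalized flows\\ on differentiable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
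\maketitle

\begin{abstract}
We characterize the Colombeau generalized vector fields on a manifold that
possess a generalized flow. A field has a flow if and only if, for some complete
\emph{generalized} Riemannian metric, the field is bounded and the Lie derivative
of the metric along it grows at most logarithmically. Uniqueness and the group law
follow from the mere solvability of the flow equation. On curves and surfaces we
obtain an explicit criterion that restricts only the divergence and the eigenvalues
at the zeros of the field, besides compact boundedness of the trajectories. Finally,
we show that almost everywhere limits of generalized flows obey the group law
whenever the convergence is faster than every power of the regularization parameter.
\end{abstract}

\section{Introduction}\label{sec:intro}

Vector fields with discontinuous or distributional coefficients arise in
Hamiltonian mechanics (\cite{marsden}), in symmetry analysis (\cite{KK}) and as
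characteristic fields of hyperbolic equations (\cite{HH}). Colombeau's theory
(cf.\ \cite{book}) models such a field by a net $(\xi_\eps)_\eps$ of smooth fields
whose derivatives grow at most like powers of $1/\eps$. In this setting Kunzinger,
Oberguggenberger, Steinbauer and Vickers proved the basic flow theorem
(\cite{KOSV}, Th.\ 3.6): a generalized vector field has a unique generalized flow,
i.e., it is \emph{$\gs$-complete}, if it is bounded with respect to a complete smooth
Riemannian metric and its first derivatives are locally $O(|\log\eps|)$. These
assumptions already exclude a jump that is mollified at scale $\eps$.

Logarithmic bounds on the derivatives have remained the standard hypothesis. They
are the source of $\gs$-complete fields in \cite{KK}. Single trajectories can be
constructed without them (\cite{HH}, Th.\ 1.9, \cite{EG}), but the local theory of
\cite{EG} requires them for uniqueness and for generalized dependence on parameters.
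They also occur, sometimes in time-integrated form, in the existence theorems for
transport equations and symmetric hyperbolic systems (\cite{LO,HS,GO1}). To our
knowledge, no condition that is both necessary and sufficient has been available.

The main result of this paper, Theorem \ref{th:main}, provides such a condition.
We allow the metric to be generalized as well, and impose the logarithmic bound only
on its Lie derivative along the field. With these two changes the flow theorem of
\cite{KOSV} becomes an equivalence. We also show that every solution of the flow
equation is automatically unique, obeys the group law and is represented by the
classical flows of the $\xi_\eps$. In particular, the notions of $\gs$-completeness
and strict $\gs$-completeness distinguished in \cite{KK} coincide. In dimensions one
and two we obtain an explicit test (Theorem \ref{th:surf}). It shows, for instance,
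that a step potential mollified at scale $\eps$ by a nonnegative kernel generates a
generalized Hamiltonian flow. The test fails in every higher dimension.

Several of our tools are classical. Averaging a metric along a flow is the usual
way to construct adapted norms in hyperbolic dynamics (cf.\ \cite{mather}), and
generalized metrics play a role here similar to that of the generalized symmetrizers
in \cite{GO2}. The triangular form of planar variational equations goes back to
Diliberto \cite{dil}. The special structure of two-dimensional flows has also been
exploited for rough fields in a Lebesgue setting (cf.\ \cite{hauray}).
\medskip

Section \ref{sec:pre} fixes the notation and contains two stability lemmas. The
characterization of $\gs$-complete fields is proved in Section \ref{sec:ex}, where
we also apply it to transport equations. Curves and surfaces are treated in Section
\ref{sec:surf}. In Section \ref{sec:lim} we extend the criterion of \cite{KOSV},
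Th.\ 6.3 (i), for limiting flows to almost everywhere convergence, which is the
setting originally considered by Marsden \cite{marsden}.

\section{Generalized vector fields and linearized flows}\label{sec:pre}

Let $X$ be a connected smooth paracompact Hausdorff manifold of dimension $n$. We
realize $X$ as a closed submanifold of some $\R^m$ and denote by $h$ the induced
(complete) metric and by $|\cdot|$ the Euclidean norm. Let $r:W\to X$ be the nearest
point projection of a tubular neighborhood $W$ of $X$. For $x\in X$, the map
$P(x):=Dr(x)$ is the orthogonal projection onto $T_xX$. We write $K\comp X$ for
compact subsets and $C$ for constants independent of $\eps$.

Only small values of the parameter matter, so we take $0<\eps\le 1/e$. The phrase
``for small $\eps$'' means for all $\eps<\eps_0$, where $\eps_0$ may depend on the
compact sets, time intervals and exponents that have been fixed, but not on individual
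points or curves. A net of numbers is \emph{moderate} if it is $O(\eps^{-N})$ for some
$N$, and \emph{negligible} if it is $O(\eps^q)$ for all $q$. A net of smooth functions
or tensor fields is moderate (negligible) if each derivative is, uniformly on compact
sets. The spaces $\gs(X)$ and $\gs^r_s(X)$ consist of moderate nets modulo negligible
ones. A moderate net is negligible as soon as its values are negligible on compact sets
(\cite{book}, Th.\ 1.2.3).

A net of smooth maps $Y\to X$ is \emph{c-bounded} if each compact set is mapped into a
fixed compact set for small $\eps$. By \cite{KSV}, 3.2 and 3.3, the space $\gs[Y,X]$ of
manifold valued generalized functions consists of the c-bounded nets that are moderate
as $\R^m$-valued maps, two of them being identified if their difference is negligible.

Every $\xi\in\gs^1_0(X)$ has a representative $(\xi_\eps)_\eps$ consisting of complete
vector fields: multiply any representative by cutoff functions that equal $1$ on each
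compact set for small $\eps$. \emph{We only use representatives of this kind.} We denote
the flow of $\xi_\eps$ by $\Phi^\eps$ and put $F_\eps:=\xi_\eps\circ r:W\to\R^m$.

The \emph{flow equation} of $\xi$ for $\Theta\in\gs[\R\times X,X]$ is
\begin{equation}\label{eq:flow}
 \partial_t\Theta=\xi\circ\Theta,\qquad \Theta(0,\cdot)=\id_X .
\end{equation}
In \cite{KOSV} the first equality is read in the hybrid space $\gs^h[\R\times X,TX]$.
The chart components of a tangent vector and its components in $\R^m$ are related by
linear maps that depend smoothly on the base point. Hence (\ref{eq:flow}) says precisely
that the nets $\partial_t\Theta^\eps-F_\eps\circ\Theta^\eps$ and $\Theta^\eps_0-\id$ are
negligible.

The field $\xi$ is \emph{$\gs$-complete} if (\ref{eq:flow}) has exactly one solution that
also satisfies $\Theta_{t+s}=\Theta_t\circ\Theta_s$ in $\gs[\R^2\times X,X]$
(\cite{KOSV}, Def.\ 3.7). This solution is the \emph{generalized flow} of $\xi$. The field
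is \emph{strictly} $\gs$-complete if, in addition, its generalized flow is represented by
$(\Phi^\eps)_\eps$ for some representative of $\xi$ (\cite{KK}, Def.\ 3.2).
\medskip

We shall use the following consequences of the variation of constants formula.

\blem\label{lem:lin}
Let $J$ be a compact interval of length at most $T$ and let $A:J\to\R^{m\times m}$ be
continuous. Suppose that the propagator of $\dot v=Av$ has norm at most $B$ on $J\times J$.
\begin{itemize}
\item[(i)] If $\tilde A$ is continuous and $2BT\sup_J\|\tilde A-A\|\le1$, then the propagator
of $\dot v=\tilde Av$ has norm at most $2B$.
\item[(ii)] Let $\delta,d,\Lambda>0$, put $\eta:=2B(1+T)\delta$, and assume $\eta<d$ and
$2BT\Lambda\eta<1$. Let $e\in C^1(J,\R^m)$ satisfy $|e(s)|\le\delta$ for some $s\in J$, and
$|\dot e-Ae|\le\delta+\Lambda|e|^2$ wherever $|e|\le d$. Then $|e|\le\eta$ on $J$.
\end{itemize}
\et

\pr (i) The supremum $\tilde B$ of the norm of the second propagator satisfies
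$\tilde B\le B+\tilde B/2$.

(ii) Suppose that $|e|$ reaches $\eta$ as we move away from $s$. At the first such time we
would have $\eta\le B(1+T)\delta+BT\Lambda\eta^2<\eta$.
\ep

Along an integral curve $\gamma$ of $\xi_\eps$ we set
\[
 U(t,s):=T_{\gamma(s)}\Phi^\eps_{t-s},
\]
and we denote by $E(t,s)$ the propagator of $\dot v=DF_\eps(\gamma(t))v$ in $\R^m$. Then
$U(t,s)$ is the restriction of $E(t,s)$ to $T_{\gamma(s)}X$.

\blem\label{lem:stab}
Given $L\comp X$, $T>0$ and $N\in\N$, there is $N'$ such that the following holds for small
$\eps$. Let $\gamma:J\to L$ be an integral curve of $\xi_\eps$ on a compact interval of length
at most $T$, with $\|U(t,s)\|\le\eps^{-N}$ for all $s,t\in J$. Then:
\begin{itemize}
\item[(i)] $\|E(t,s)\|\le\eps^{-N'}$ for all $s,t\in J$.
\item[(ii)] Let $0<\delta\le\eps^{N'}$. If $y\in C^1(J,X)$ satisfies
$|\dot y-\xi_\eps(y)|\le\delta$ on $J$ and $|y(s)-\gamma(s)|\le\delta$ for some $s\in J$, then
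$|y-\gamma|\le\eps^{-N'}\delta$ on $J$.
\end{itemize}
\et

\pr (i) Write $P=P(\gamma(t))$ and $A=DF_\eps(\gamma(t))$. Since $F_\eps=F_\eps\circ r$, we have
$A=AP$. Solutions of $\dot v=Av$ that are tangent to $X$ at one time remain so. Differentiating
$v=Pv$ for these solutions gives $(1-P)AP=\dot PP$. From $P^2=P$ we also get
$\dot P(1-P)=P\dot P$.

Now let $v$ be any solution and put $\nu:=(1-P)v$. Then
\[
 \dot\nu=-\dot Pv+(1-P)APv=-\dot P\nu=-P\dot P\nu .
\]
Thus $\dot\nu$ is tangent while $\nu$ is normal, so $|\nu|$ is constant. The tangential part
$w=v-\nu$ satisfies $\dot w=Aw+\dot P\nu$, and the last term is tangent. Hence
\[
 w(t)=U(t,s)w(s)+\int_s^tU(t,\sigma)\dot P(\sigma)\nu(\sigma)\,d\sigma .
\]
Since $\|\dot P\|\le C\sup_L|\xi_\eps|$ is moderate, (i) follows.

(ii) Choose $d>0$ such that the closed $d$-neighborhood of $L$ in $\R^m$ lies in $W$. On this
set $\|D^2F_\eps\|\le\Lambda:=\eps^{-N_0}$ for some $N_0$ and small $\eps$. By Taylor's formula,
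$e=y-\gamma$ satisfies the differential inequality of Lemma \ref{lem:lin} (ii). That lemma, with
$B$ the bound from (i), gives the claim after enlarging $N'$.
\ep

\section{Existence and uniqueness theorems}\label{sec:ex}

A \emph{generalized Riemannian metric} (cf.\ \cite{KS}) is an element $g\in\gs^0_2(X)$
represented by Riemannian metrics $g_\eps$ such that on each compact set $g_\eps\ge\eps^Nh$ for
some $N$ and small $\eps$.

\bd\label{def:g}
Let $g$ be a generalized Riemannian metric and $\xi\in\gs^1_0(X)$.
\begin{itemize}
\item[(i)] $g$ is \emph{complete} if for all $K\comp X$ and $R>0$ there is $K'\comp X$ such that,
for small $\eps$, every $C^1$-curve that starts in $K$ and has $g_\eps$-length at most $R$ stays
in $K'$.
\item[(ii)] $\xi$ is \emph{globally $g$-bounded} if there is $C$, independent of $K$, such that
on each $K\comp X$ we have $g_\eps(\xi_\eps,\xi_\eps)\le C^2$ for small $\eps$.
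\item[(iii)] $L_\xi g$ is \emph{locally of $g$-log-type} if for each $K\comp X$ there is $C_K$
such that, for small $\eps$,
\[
 |(L_{\xi_\eps}g_\eps)(v,v)|\le C_K|\log\eps|\,g_\eps(v,v)\qquad(v\in TX|_K).
\]
\end{itemize}
\et

On a compact set any two representatives of $g$ agree up to a factor $2$ for small $\eps$, and
negligible tensors are dominated by $g_\eps$. So these notions do not depend on the
representatives. (For (i), stop the curves when they leave a compact neighborhood of $K'$.)

\bthm\label{th:main}
For $\xi\in\gs^1_0(X)$ the following are equivalent:
\begin{itemize}
\item[(i)] The flow equation (\ref{eq:flow}) has a solution in $\gs[\R\times X,X]$.
\item[(ii)] $\xi$ is $\gs$-complete.
\item[(iii)] For one (equivalently, every) representative of $\xi$, the net $(\Phi^\eps)_\eps$
is c-bounded on $\R\times X$, and $\sup_{|t|\le T,\,x\in K}\|T_x\Phi^\eps_t\|$ is moderate for
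all $T>0$ and $K\comp X$.
\item[(iv)] There is a complete generalized Riemannian metric $g$ such that $\xi$ is globally
$g$-bounded and $L_\xi g$ is locally of $g$-log-type.
\end{itemize}
In this case $\Phi=[(\Phi^\eps)_\eps]$ is the only solution of (\ref{eq:flow}), so $\xi$ is
strictly $\gs$-complete. Moreover, for each $t_0\in\R$ and each compactly supported generalized
point $\tilde x_0$, the problem $\dot x=\xi(x)$, $x(t_0)=\tilde x_0$ has a unique solution in
$\gs[\R,X]$.
\et

\pr The implication (ii) $\Rightarrow$ (i) is trivial.
\medskip

(i) $\Rightarrow$ (iii). Let $\Theta$ solve (\ref{eq:flow}), take any representative of $\xi$,
and put $n_\eps:=\partial_t\Theta^\eps-F_\eps\circ\Theta^\eps$. Fix $K$ and $T$. Choose
$K_1\comp X$ containing $K$ and $\Theta^\eps([-T,T]\times K)$ for small $\eps$, and let
$L:=\{p\in X:\operatorname{dist}(p,K_1)\le1\}$. Choose $N$ such that for small $\eps$
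\[
 \|T_p\Theta^\eps_t\|\le\eps^{-N}\qquad(p\in L,\ |t|\le T).
\]
Let $\delta_\eps>0$ be a negligible net that bounds $n_\eps$ on $[-T,T]\times L$ and
$\Theta^\eps_0-\id$ on $L$, together with their first derivatives.

For $x\in K$ put $\gamma(t):=\Phi^\eps_t(x)$. Let $\tau$ be the largest number in $[0,T]$ such that
\begin{equation}\label{eq:boot}
 \gamma([0,\tau])\subseteq L,\qquad \|U(t,s)\|\le\eps^{-N-1}\quad(s,t\in[0,\tau]).
\end{equation}
We show that $\tau=T$ for small $\eps$. All estimates below are uniform in $x$, $\tau$, $s$ and $t$.

For $s\in[0,\tau]$ the curve $y_s(t):=\Theta^\eps(t-s,\gamma(s))$ satisfies
$|\dot y_s-\xi_\eps(y_s)|\le\delta_\eps$ on $[0,\tau]$ and $|y_s(s)-\gamma(s)|\le\delta_\eps$. By
Lemma \ref{lem:stab} (ii), $y_s-\gamma$ is negligible on $[0,\tau]$. Taking $s=0$, we see that
$\gamma(\tau)$ has distance at most $1/2$ from $K_1$.

Next let $v\in T_{\gamma(s)}X$ be a unit vector and put
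$Z(t):=T_{\gamma(s)}\Theta^\eps_{t-s}\,v$. Then $|Z|\le\eps^{-N}$, $|Z(s)-v|\le\delta_\eps$, and
\[
 \dot Z-DF_\eps(\gamma)Z=\big(DF_\eps(y_s)-DF_\eps(\gamma)\big)Z+T_{\gamma(s)}n_\eps(t-s,\cdot)\,v .
\]
The right hand side is negligible. By Lemma \ref{lem:stab} (i) and variation of constants,
$Z(t)-U(t,s)v$ is negligible too. Hence, for small $\eps$,
\[
 \|U(t,s)\|\le\eps^{-N}+1<\eps^{-N-1}\qquad(s,t\in[0,\tau]).
\]
So both conditions in (\ref{eq:boot}) hold with room to spare, and continuity forces $\tau=T$.
Negative times are handled by passing to $-\xi$.
\medskip

(iii) $\Rightarrow$ (ii). Assume (iii) for one representative and fix $K$ and $T$. The curves
$\gamma(t)=\Phi^\eps_t(x)$, $x\in K$, $|t|\le T$, lie in some $L\comp X$ for small $\eps$.
Applying (iii) to $L$ and $2T$, we find that $U(t,s)$ is uniformly moderate along these curves.
By Lemma \ref{lem:stab} (i), so is $E(t,s)$.

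To prove \emph{existence}, regard $\Phi^\eps$ as an $\R^m$-valued function of $t$ and of local
coordinates $x$. For $|\alpha|\ge1$ we have
\[
 \partial_t\partial_x^\alpha\Phi^\eps=DF_\eps(\Phi^\eps)\,\partial_x^\alpha\Phi^\eps+R_\alpha ,
\]
where $R_\alpha$ is a polynomial in derivatives of $F_\eps$, evaluated at $\Phi^\eps$, and in
$x$-derivatives of $\Phi^\eps$ of order less than $|\alpha|$. The initial values do not depend on
$\eps$. Variation of constants and induction on $|\alpha|$ show that all $x$-derivatives are
moderate. Derivatives involving $t$ are then estimated from
$\partial_t\Phi^\eps=F_\eps(\Phi^\eps)$. Thus $\Phi\in\gs[\R\times X,X]$. Equation
(\ref{eq:flow}) and the group law hold for each $\eps$.

To prove \emph{uniqueness}, let $\Theta$ be any solution of (\ref{eq:flow}). Lemma
\ref{lem:stab} (ii), applied to $y=\Theta^\eps(\cdot,x)$, shows that $\Theta^\eps-\Phi^\eps$ is
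negligible on $[-T,T]\times K$. Hence $\Theta=\Phi$. In the same way, the lemma shows that
$[(\Phi^\eps_{t-t_0}(x_{0\eps}))_\eps]$ is the only solution of the initial value problem.
\medskip

(iv) $\Rightarrow$ (iii). Fix $K$ and $T$. Let $C$ be as in Definition \ref{def:g} (ii), let $K'$
correspond to $K$ and $R=CT$, and let $L$ be a compact neighborhood of $K'$. Consider an integral
curve starting in $K$, for small $\eps$ and $|t|\le T$. As long as it is in $L$, its
$g_\eps$-length from the starting point is at most $CT$, so it stays in $K'$. Therefore it never
leaves $K'$. For $V(t)=T_x\Phi^\eps_t\,v$ we have
\[
 \Big|\frac d{dt}g_\eps(V,V)\Big|=|(L_{\xi_\eps}g_\eps)(V,V)|\le C_L|\log\eps|\,g_\eps(V,V),
\]
whence $g_\eps(V,V)\le\eps^{-C_LT}g_\eps(v,v)$. Since $\eps^Nh\le g_\eps\le\eps^{-N}h$ on $L$ for
some $N$, (iii) follows.
\medskip

(iii) $\Rightarrow$ (iv). We know by now that $(\Phi^\eps)_\eps$ is moderate. In this part we say
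that an inequality holds \emph{eventually} if it holds on each compact set for small $\eps$.

We first construct an exhaustion function that varies slowly along the flow. Choose compact sets
$K_j\subseteq K_{j+1}^\circ$ $(j\ge1)$ that exhaust $X$ and satisfy
$\Phi^\eps([-1,1]\times K_j)\subseteq K_{j+1}$ for $\eps<\eps_j$. Let
$j(x):=\min\{j:x\in K_j\}$. Using both $t$ and $-t$, we obtain
$|j(\Phi^\eps_t(x))-j(x)|\le1$ eventually, uniformly for $|t|\le1$. Take smooth
$\chi_j:X\to[0,1]$ with $\chi_j=0$ on $K_j$ and $\chi_j=1$ off $K_{j+1}$, and put
$f:=\sum_j\chi_j$. Then $j(x)-2\le f(x)\le j(x)-1$. So $f$ is smooth, has compact sublevel sets,
and satisfies $|f\circ\Phi^\eps_t-f|\le2$ eventually for $|t|\le1$. The moderate net
$f_\eps:=\int_0^1f\circ\Phi^\eps_t\,dt$ therefore satisfies, eventually,
\[
 |f_\eps-f|\le2,\qquad |df_\eps(\xi_\eps)|=|f\circ\Phi^\eps_1-f|\le2 .
\]
Consequently
\[
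 \tilde g_\eps:=df_\eps\otimes df_\eps+(1+|\xi_\eps|^2)^{-1}h
\]
defines a generalized Riemannian metric with $\tilde g_\eps(\xi_\eps,\xi_\eps)\le5$ eventually.

We now average $\tilde g_\eps$ along the flow. The exponents of moderateness vary with the compact
set, so the weight has to suit all exponents at once. Put
\[
 \psi(t):=\frac{t^2}{1-t^2},\qquad w_\eps(t):=c_\eps\,\eps^{\psi(t)}\qquad(|t|<1),
\]
and $w_\eps(t):=0$ for $|t|\ge1$, where $c_\eps$ is chosen so that $\int w_\eps=1$. Then $w_\eps$
is smooth, and $c_\eps\le\eps^{-1}$ because $\psi\le1$ on an interval of length $\sqrt2$. Define
\begin{equation}\label{eq:g}
 g_\eps:=\int_{-1}^1w_\eps(t)\,(\Phi^\eps_t)^*\tilde g_\eps\,dt .
\end{equation}
This is a moderate net of Riemannian metrics. Fix $K\comp X$. The maps $T\Phi^\eps_t$ and their
inverses are moderate, so for some $N$ and small $\eps$
\begin{equation}\label{eq:comp}
 \eps^Nh\le(\Phi^\eps_t)^*\tilde g_\eps\le\eps^{-N}h\qquad\mbox{on }K,\ |t|\le1 .
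\end{equation}
The same bounds hold for $g_\eps$, so $g$ is a generalized Riemannian metric. Since
$T\Phi^\eps_t\,\xi_\eps=\xi_\eps\circ\Phi^\eps_t$, we have $g_\eps(\xi_\eps,\xi_\eps)\le5$
eventually. Thus $\xi$ is globally $g$-bounded.

Integration by parts gives
\[
 L_{\xi_\eps}g_\eps=\int_{-1}^1w_\eps\,\frac d{dt}(\Phi^\eps_t)^*\tilde g_\eps\,dt
 =|\log\eps|\int_{-1}^1\psi'\,w_\eps\,(\Phi^\eps_t)^*\tilde g_\eps\,dt .
\]
We evaluate this on $(v,v)$ with $v\in TX|_K$ and split the last integral. On
$\{\psi\le2N+2\}$ the function $|\psi'|$ is bounded by a constant $C_N$, so this part is at most
$C_Ng_\eps(v,v)$ in absolute value. On the remaining set, (\ref{eq:comp}) gives
$w_\eps(\Phi^\eps_t)^*\tilde g_\eps\le\eps^{\psi-2N-1}g_\eps$, and
\[
 \int_{\{\psi>2N+2\}}|\psi'|\,\eps^{\psi-2N-1}\,dt=2\int_1^\infty\eps^\sigma\,d\sigma
 =\frac{2\eps}{|\log\eps|}.
\]
Hence $|(L_{\xi_\eps}g_\eps)(v,v)|\le(C_N|\log\eps|+2\eps)\,g_\eps(v,v)$, as required.

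It remains to show that $g$ is complete. Let
$\bar f_\eps:=\int w_\eps(t)\,f_\eps\circ\Phi^\eps_t\,dt$. Then $|\bar f_\eps-f|\le4$ eventually,
and the Cauchy--Schwarz inequality gives $d\bar f_\eps(v)^2\le g_\eps(v,v)$ on all of $TX$. Given
$K$ and $R$, put $K':=\{f\le\max_Kf+R+9\}$. For small $\eps$, a curve that starts in $K$ and has
$g_\eps$-length at most $R$ satisfies $f\le\max_Kf+R+8$ as long as it is in $K'$. So it cannot
leave $K'$.
\ep

\brem\label{rem:main}
Theorems 3.5 and 3.6 of \cite{KOSV} follow from the case of (iv) in which $g$ is independent of
$\eps$. Even then only the symmetric part of the covariant derivative of $\xi$ is restricted. If
$X$ is compact, every $g$ is complete, and $g$-boundedness can be achieved by multiplying $g$ by a
power of $\eps$. So on a compact manifold, $\xi$ is $\gs$-complete if and only if $L_\xi g$ is of
$g$-log-type for some generalized Riemannian metric $g$.

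The logarithm in (iv) cannot be replaced by anything smaller. The field
$|\log\eps|\sin\theta\,\partial_\theta$ on $S^1$ is $\gs$-complete, and at $\theta=0$ it satisfies
$L_{\xi_\eps}g_\eps=2|\log\eps|\,g_\eps$ for every $g$.
\et

The same condition governs the solvability of transport equations.

\bc\label{cor:transport}
Suppose that $(\Phi^\eps)_\eps$ is c-bounded for some representative of $\xi$. Then $\xi$ is
$\gs$-complete if and only if the problem
\begin{equation}\label{eq:tr}
 \partial_tu=L_\xi u,\qquad u(0,\cdot)=u_0
\end{equation}
has a solution in $\gs(\R\times X)$ for every $u_0\in C^\infty(X)$. In this case $u_0\circ\Phi$ is
the unique solution of (\ref{eq:tr}) for every $u_0\in\gs(X)$.
\et

\pr If $u$ solves (\ref{eq:tr}), then $\frac d{ds}u_\eps(t-s,\Phi^\eps_s(x))$ is negligible on
compact sets. Hence so are the values of $u_\eps-u_{0\eps}\circ\Phi^\eps$. This proves uniqueness.
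If $\xi$ is $\gs$-complete, then $u_0\circ\Phi$ is a solution.

Conversely, solve (\ref{eq:tr}) with the $m$ coordinate functions as initial data. This gives a
moderate net $v_\eps:\R\times X\to\R^m$ such that the values of $v_\eps-\Phi^\eps$ are negligible
on compact sets. The open set on which the segment from $\Phi^\eps$ to $v_\eps$ lies in $W$
contains any given compact set for small $\eps$. Choose cutoff functions $\chi_\eps$ with values in
$[0,1]$, supported in this open set and equal to $1$ on any given compact set for small $\eps$. Then
$\Theta^\eps:=r(\Phi^\eps+\chi_\eps(v_\eps-\Phi^\eps))$ is c-bounded and moderate, and
$e_\eps:=\Theta^\eps-\Phi^\eps$ has negligible values on compact sets.

Since $\partial_t^2\Phi^\eps=(DF_\eps\,F_\eps)(\Phi^\eps)$, the values of $\partial_t^2e_\eps$ are
moderate. Apply the inequality
$|\partial_te_\eps|\le2\tau^{-1}\sup|e_\eps|+\tau\sup|\partial_t^2e_\eps|$ with $\tau$ an arbitrary
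power of $\eps$. It shows that the values of $\partial_te_\eps$ are negligible. Therefore the
moderate net
\[
 \partial_t\Theta^\eps-F_\eps(\Theta^\eps)=\partial_te_\eps+F_\eps(\Phi^\eps)-F_\eps(\Theta^\eps)
\]
is negligible, as is $\Theta^\eps_0-\id$. So condition (i) of Theorem \ref{th:main} holds.
\ep

\section{Curves and surfaces}\label{sec:surf}

In low dimensions there is no need to search for a metric. Let $\nabla$ and $\dv$ refer to $h$, and
let $\alpha_\eps(x)$ be the maximum of $|\mathrm{Re}\,\mu|$ over the eigenvalues $\mu$ of
$\nabla\xi_\eps(x):T_xX\to T_xX$. For a fixed representative of $\xi$ we consider the following
conditions.
\begin{itemize}
\item[(B)] $(\Phi^\eps)_\eps$ is c-bounded.
\item[(D)] There is a moderate net of positive functions $\omega_\eps$ such that, on each compact
set, $1/\omega_\eps$ is moderate and $\omega_\eps^{-1}\dv(\omega_\eps\xi_\eps)=O(|\log\eps|)$.
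\item[(Z)] For each $K\comp X$ there are $M$ and $C$ such that, for small $\eps$, we have
$\alpha_\eps(x)\le C|\log\eps|$ at all $x\in K$ with $|\xi_\eps(x)|\le\eps^M$.
\end{itemize}
Condition (B) is automatic on compact manifolds, and (D) holds for divergence free fields. Condition
(Z) concerns only the points at which the field almost vanishes.

\bthm\label{th:surf}
Every $\gs$-complete field satisfies {\rm(B)}, {\rm(D)} and {\rm(Z)}. Conversely, if $\dim X=2$,
these three conditions imply that $\xi$ is $\gs$-complete. If $\dim X=1$, then {\rm(B)} and
{\rm(Z)} suffice.
\et

\pr For $x\in X$ let $A:=P(x)DF_\eps(x)$. This map equals $\nabla\xi_\eps(x)$ on $T_xX$ and
vanishes on the normal space. Differentiating $F_\eps=(P\circ r)F_\eps$ shows that
$\|DF_\eps(x)-A\|\le C|\xi_\eps(x)|$ on compact sets. Hence for each $L\comp X$ there are $C$,
$N_0$ and $d\in(0,1]$, independent of $M$, with the following property. For small $\eps$, if
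$x\in L$, $|\xi_\eps(x)|\le\eps^M$ and $|z|\le d$, then $\|A\|\le\eps^{-N_0}$ and
\begin{equation}\label{eq:taylor}
 \|DF_\eps(x+z)-A\|\le C\eps^M+\eps^{-N_0}|z|,\qquad
 |F_\eps(x+z)-Az|\le C\eps^M+\eps^{-N_0}|z|^2 .
\end{equation}

We begin with \emph{necessity}. Condition (B) is part of Theorem \ref{th:main} (iii). For (D), take
$g$ as in Theorem \ref{th:main} (iv) and let $\omega_\eps$ be the density of the volume of $g_\eps$
with respect to that of $h$. Then
$\omega_\eps^{-1}\dv(\omega_\eps\xi_\eps)=\frac12\operatorname{tr}_{g_\eps}L_{\xi_\eps}g_\eps$,
which is locally $O(|\log\eps|)$.

For (Z), fix $K$ and use (\ref{eq:taylor}) with $L=K$. Along the curves
$\gamma(t)=\Phi^\eps_t(x)$, $x\in K$, $|t|\le1$, we have $\|E(t,s)\|\le\eps^{-N}$ for some $N$ and
small $\eps$. Put $M:=2N+N_0+1$ and suppose that $|\xi_\eps(x)|\le\eps^M$. From
$\dot\gamma(t)=U(t,0)\xi_\eps(x)$ we get $|\gamma(t)-x|\le\eps^{M-N}$. So
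$\|DF_\eps(\gamma(t))-A\|=O(\eps^{N+1})$ by (\ref{eq:taylor}). Lemma \ref{lem:lin} (i) now yields
$\|e^{\pm A}\|\le2\eps^{-N}$, whence $\alpha_\eps(x)\le N|\log\eps|+\log2$.
\medskip

To prove \emph{sufficiency} we verify Theorem \ref{th:main} (iii). Fix $K$ and $T$, and let
$L\comp X$ contain $\Phi^\eps([-T,T]\times K)$ for small $\eps$. Let $M_0$ be the exponent that (Z)
provides for $L$. By Schur's theorem, $A$ is unitarily equivalent to the sum of a diagonal matrix and
a strictly upper triangular matrix of norm at most $2\|A\|$. The perturbation series for the
exponential of this sum terminates, and gives
\[
 \|e^{tA}\|\le e^{|t|\alpha_\eps(x)}\sum_{k=0}^{m-1}\frac{(2|t|\,\|A\|)^k}{k!}.
\]
So there is $N_1$ such that, for small $\eps$, we have $\|e^{tA}\|\le B:=\eps^{-N_1}$ whenever
$|t|\le2T$, $x\in L$ and $|\xi_\eps(x)|\le\eps^{M_0}$. Put $M:=\max(M_0,2N_1+N_0+2)$, and let
$\gamma:[-T,T]\to L$ be an integral curve of $\xi_\eps$. We distinguish two cases.

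Suppose first that $|\xi_\eps(x)|\le\eps^M$ at some point $x=\gamma(s)$. By (\ref{eq:taylor}), Lemma
\ref{lem:lin} (ii) applies to $e=\gamma-x$ with the constant matrix $A$, with $\delta=C\eps^M$ and
with $\Lambda=\eps^{-N_0}$. It gives $|\gamma-x|\le\eps^{M-N_1-1}$ for small $\eps$. Hence
$\|DF_\eps(\gamma)-A\|=O(\eps^{N_1+1})$, and Lemma \ref{lem:lin} (i) shows that $\|E\|\le2B$.

Suppose next that $|\xi_\eps|>\eps^M$ everywhere on $\gamma$. Then
\[
 u_{11}(t,s):=\frac{|\xi_\eps(\gamma(t))|}{|\xi_\eps(\gamma(s))|}
\]
and its reciprocal are moderate. Since $U(t,s)\xi_\eps(\gamma(s))=\xi_\eps(\gamma(t))$, this settles
the case $n=1$. For $n=2$, complete $e_1:=\xi_\eps/|\xi_\eps|$ to a smooth orthonormal frame
$(e_1,e_2)$ along $\gamma$. In this frame the variational equation $\nabla_tV=\nabla_V\xi_\eps$ has
the coefficients $c_{ij}=\langle\nabla_{e_j}\xi_\eps-\nabla_te_j,e_i\rangle$. We have $c_{21}=0$,
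because $|\xi_\eps|e_1$ is a solution, and $c_{11}+c_{22}=\dv\xi_\eps$. Moreover
$|c_{12}|\le2\|\nabla\xi_\eps\|$, because $|\nabla_te_2|=|\nabla_te_1|\le\|\nabla\xi_\eps\|$. Thus
$U(t,s)$ is upper triangular, with first diagonal entry $u_{11}$. Its other entries are determined by
\begin{align*}
 u_{11}(t,s)\,u_{22}(t,s)&=\frac{\omega_\eps(\gamma(s))}{\omega_\eps(\gamma(t))}
 \exp\int_s^t\frac{\dv(\omega_\eps\xi_\eps)}{\omega_\eps}(\gamma(\sigma))\,d\sigma,\\
 u_{12}(t,s)&=\int_s^tu_{11}(t,\sigma)\,c_{12}(\sigma)\,u_{22}(\sigma,s)\,d\sigma .
\end{align*}
By (D) these are moderate. In both cases the bounds are uniform in $\gamma$, which completes the proof.
\ep

\bc\label{cor:newton}
\begin{itemize}
\item[(i)] If $(f_\eps)_\eps$ is a moderate net of nonnegative functions on $S^1$, then
$[(f_\eps\partial_\theta)_\eps]$ is $\gs$-complete.
\item[(ii)] Let $(V_\eps)_\eps$ be a moderate net on $\R$ that is bounded below on $\R$ and bounded on
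compact sets, both uniformly in $\eps$. The Hamiltonian field
$\xi_\eps=p\,\partial_q-V_\eps'(q)\,\partial_p$ on $\R^2$ is $\gs$-complete if and only if for each
$K\comp\R$ there are $M$ and $C$ such that, for small $\eps$,
\[
 q\in K,\quad|V_\eps'(q)|\le\eps^M\quad\Longrightarrow\quad V_\eps''(q)\ge-C|\log\eps|^2 .
\]
This condition holds whenever each $V_\eps$ is monotone or convex.
\end{itemize}
\et

\pr For a function $f\ge0$, Taylor's formula gives
$|f'(x)|\le f(x)/\tau+\tau\sup_{|y-x|\le1}|f''(y)|$ for $0<\tau\le1$. If $|f_\eps''|\le\eps^{-N}$, we
take $\tau=\eps^N$ and find that $|f_\eps'|\le2$ wherever $f_\eps\le\eps^N$. This is (Z), so (i)
follows.

In (ii), conservation of energy shows that each $\xi_\eps$ is complete and that (B) holds. The field is
divergence free, and $\nabla\xi_\eps$ has the eigenvalues $\pm\sqrt{-V_\eps''(q)}$. So the stated
condition is equivalent to (Z). It is trivial for convex $V_\eps$. For monotone $V_\eps$ it follows
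from the argument for (i), applied to $|V_\eps'|$.
\ep

\bexs\label{ex:surf}
Let $\rho$ be a test function with $\int\rho=1$, and let $\rho_\eps$ be its rescaling to width $\eps$.

(i) If $\rho\ge0$, then $(\mu*\rho_\eps)\partial_\theta$ is $\gs$-complete for every finite positive
measure $\mu$ on $S^1$. This includes $\mu=\delta$, where the field is not even bounded.

(ii) Let $V_\eps=H*\rho_\eps$, where $H$ is the Heaviside function. If $\rho\ge0$, the Hamiltonian field
is $\gs$-complete, although its derivative has size $\eps^{-2}$. If instead $\rho(z)=0$ and
$\rho'(z)<0$ for some $z$, then $V_\eps'(\eps z)=0$ and $V_\eps''(\eps z)=\rho'(z)\eps^{-2}$. In that
case the flow equation has no solution.

(iii) On a compact surface, every moderate divergence free field with $|\xi_\eps|\ge\eps^N$ for some $N$
is $\gs$-complete. No further bound on its derivatives is needed.

(iv) The converse part of Theorem \ref{th:surf} fails in every dimension $n\ge3$. On the torus $T^n$ let
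\[
 \xi_\eps=\sin(k\theta_2)\,\partial_1+\sin(k\theta_1)\,\partial_2+\partial_3,\qquad k=\lceil1/\eps\rceil .
\]
This field is bounded, divergence free and of length at least $1$, so it satisfies (B), (D) and (Z).
But $\|T\Phi^\eps_1\|\ge e^k$ on $\{\theta_1=\theta_2=0\}$, so it is not $\gs$-complete.
\et

\section{Limiting flows}\label{sec:lim}

Suppose that $\Phi^\eps_t\to\Psi_t$ almost everywhere for each $t$. It was claimed in \cite{marsden},
Th.\ 6.2, that $\Psi$ then satisfies the group law almost everywhere, but this was disproved in
\cite{KOSV}, Sec.\ 4. As a substitute, \cite{KOSV}, Th.\ 6.3 (i), proves the group law, under
boundedness and logarithmic hypotheses on $\xi$, when $\Phi^\eps_t(x)-\Psi_t(x)$ is negligible at
\emph{every} point $x$.

If exceptional null sets are allowed, a new difficulty appears: $\Psi_t$ might map a set of positive
measure into the exceptional set of $\Psi_s$. In the theory of DiPerna and Lions \cite{DL} this is
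prevented by a bound on the divergence. We show that rapid convergence alone prevents it. The proof
is a version, at density points, of the interpolation argument by which rates of approximation yield
regularity (cf.\ \cite{PSV}).

\blem\label{lem:ns}
Let $\Omega\subseteq\R^n$ be an open ball, let $a,b\ge0$, and let $u_\eps:\Omega\to\R^m$ be smooth maps
such that, for small $\eps$,
\[
 |Du_\eps(x)v|\ge C^{-1}\eps^a|v|,\qquad\|D^2u_\eps(x)\|\le C\eps^{-b}\qquad(x\in\Omega,\ v\in\R^n).
\]
Let $u:\Omega\to\R^m$ and $\kappa>2a+b$. Suppose that $|u_\eps(x)-u(x)|=O(\eps^\kappa)$ for almost every
$x$, with constants that may depend on $x$. If $Z\subseteq\R^m$ has $n$-dimensional Hausdorff measure
zero, then $u^{-1}(Z)$ is a null set.
\et

\pr Put $\eps_j:=2^{-j}$, $u_j:=u_{\eps_j}$, $r_j:=\eps_j^{(\kappa+b)/2}$ and
$\beta:=(\kappa-b)/2>a$. As an almost everywhere limit of the $u_j$, the map $u$ is measurable. Up to a
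null set, $\Omega$ is the union of the sets
\[
 S_k:=\{x:|u_j(x)-u(x)|\le k\eps_j^\kappa\mbox{ for all }j\ge k\},\qquad k\in\N .
\]
Fix $S=S_k$ and a density point $x\in S$ of $S$. Constants may depend on $k$ and $x$.

Let $w_j:=u_{j+1}-u_j$. For large $j$ and $y\in S$ with $|y-x|\le r_j$, Taylor's formula gives
\[
 |Dw_j(x)(y-x)|\le|w_j(y)|+|w_j(x)|+C\eps_j^{-b}r_j^2\le C\eps_j^\kappa .
\]
Since $x$ is a density point, for all large $j$ and every unit vector $v$ the set $S$ meets the ball of
radius $r_j/4$ about $x+r_jv/2$. Therefore
\[
 \tfrac12r_j\|Dw_j(x)\|\le C\eps_j^\kappa+\tfrac14r_j\|Dw_j(x)\|,
\]
that is, $\|Dw_j(x)\|\le C\eps_j^\beta$. So $Du_j(x)$ converges to a linear map $A$, and
$\|Du_j(x)-A\|\le C\eps_j^\beta$. Because $\beta>a$, the lower bound for $Du_j(x)$ with one sufficiently
large $j$ shows that $A$ is injective.

If $y\in S$ and $r_{j+1}<|y-x|\le r_j$ with $j$ large, then
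\[
 |u(y)-u(x)-A(y-x)|\le2k\eps_j^\kappa+C\eps_j^{-b}r_j^2+C\eps_j^\beta r_j\le C\eps_j^\beta|y-x| .
\]
Hence there is $l\in\N$ such that $|u(y)-u(x)|\ge|y-x|/l$ for all $y\in S$ with $|y-x|<1/l$.

Group the density points according to $k$ and $l$, and divide each group into countably many pieces of
diameter less than $1/l$. These pieces cover almost all of $\Omega$, and on each of them $u$ is
injective with Lipschitz inverse. The part of $u^{-1}(Z)$ in any piece is thus a Lipschitz image of a
subset of $Z$, and so is a null set.
\ep

\bthm\label{th:lim}
Let $\xi$ be $\gs$-complete and let $\Psi_t:X\to X$, $t\in\R$, be maps. Suppose that for each $t$ and
almost every $x$ the net $d_h(\Phi^\eps_t(x),\Psi_t(x))$ is negligible. Then each $\Psi_t$ is
measurable, preimages of null sets under $\Psi_t$ are null sets, and for all $s,t\in\R$
\[
 \Psi_{s+t}=\Psi_s\circ\Psi_t\qquad\mbox{almost everywhere.}
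\]
In particular, $\Psi_{-t}$ inverts $\Psi_t$ almost everywhere. If the hypothesis holds at every $x$,
then the group law holds everywhere.
\et

\pr The map $\Psi_t$ is an almost everywhere limit of a sequence of smooth maps, hence measurable. By
Theorem \ref{th:main}, the nets $\Phi^\eps_t$ and $\Phi^\eps_{-t}$ are c-bounded and moderate. So in
each relatively compact coordinate ball, $u_\eps=\Phi^\eps_t$ satisfies the bounds of Lemma
\ref{lem:ns} for some $a$ and $b$. Countably many such balls cover $X$, and the lemma gives the
assertion on null sets.

Fix $s$ and $t$, and let $Z$ be the null set of points at which the hypothesis fails for one of the
times $s$, $t$, $s+t$. Then $Z\cup\Psi_t^{-1}(Z)$ is a null set. For $x$ outside it we argue as in
\cite{KOSV}, Th.\ 6.3 (i). Put $y:=\Psi_t(x)$. On a fixed ball about $y$ the map $\Phi^\eps_s$ has a
Lipschitz constant $O(\eps^{-N})$ for some $N$. Hence
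\[
 d_h(\Phi^\eps_{s+t}(x),\Phi^\eps_s(y))\le C\eps^{-N}d_h(\Phi^\eps_t(x),y)\to0 .
\]
Letting $\eps\to0$ gives $\Psi_{s+t}(x)=\Psi_s(y)$. If the hypothesis holds everywhere, then $Z$ is
empty.
\ep

\brem
A finite rate suffices if it is adapted to the flow. Let $X$ be compact, and suppose that the first and
second derivatives of $\Phi^\eps_t$ are $O(\eps^{-a})$ and $O(\eps^{-b})$ for $|t|\le T$, where
$a,b\ge0$. The same proof then gives the group law for $|s|,|t|,|s+t|\le T$, provided that the
convergence is of order $O(\eps^\kappa)$ almost everywhere with $\kappa>2a+b$.

On the other hand, no fixed $\kappa$ works for all $\gs$-complete fields. We modify the counterexample
of \cite{KOSV}, Sec.\ 4. Let $f_\eps$ be the indicator function of the arc $|\theta|<\pi/2$ in $S^1$,
mollified at scale $\eps^\kappa$ by a nonnegative kernel. By Corollary \ref{cor:newton} (i), the field
$f_\eps\partial_\theta$ is $\gs$-complete. A trajectory that starts in the open arc moves with unit speed
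until it is within $O(\eps^\kappa)$ of an endpoint, and remains within that distance afterwards. Points
outside the closed arc are fixed for small $\eps$. So the flows converge almost everywhere at the rate
$O(\eps^\kappa)$. But $\Psi_{-\pi}$ collapses the arc to a point, and therefore
$\Psi_\pi\circ\Psi_{-\pi}\ne\id$ on a set of positive measure.
\et

Exceptional null sets do occur, as a variant of \cite{KOSV}, Ex.\ 6.5, shows. Let $\rho$ be supported in
$[-1,1]$ with $\int\rho=1$, and consider on $T^2$ the field
\[
 \xi_\eps=\partial_1+\rho_\eps\big(\theta_1-2\eps\sin(1/\eps)\big)\,\partial_2 .
\]
It is $\gs$-complete by Example \ref{ex:surf} (iii). Unless $\theta_1$ or $\theta_1+t$ lies in
$2\pi\mathbb Z$, the point $\Phi^\eps_t(\theta)$ is independent of $\eps$ for small $\eps$. If exactly
one of them does, it has no limit. Theorem \ref{th:lim} applies and yields a discontinuous limiting
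flow, although the regularized flows do not converge everywhere.

\end{document}
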